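\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Frenkel-Kontorova model on quasicrystals in any dimension]{Minimal configurations\\ for the Frenkel-Kontorova model\\ on quasicrystals in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Frenkel-Kontorova model of a $d$-dimensional layer of atoms, with convex interactions of finite range, in the potential of a one dimensional substrate. Both may be quasicrystals. When the layer is a crystal, we prove that every ordered minimal configuration has a rotation vector, that this vector depends continuously on the configuration, and that all vectors of $\mr^d$ occur. The case of a chain with nearest neighbor interactions is a theorem of Gambaudo, Guiraud and Petite. When the substrate is a crystal and the layer is a quasicrystal, for instance a Penrose tiling, we prove that the minimal mean energy is strictly convex and that each rotation vector occurs for almost every layer in the hull. Two examples show that ``almost every'' cannot be replaced by ``every'', and that the theory can fail when neither the layer nor the substrate is periodic.
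\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In the Frenkel-Kontorova model, a layer of atoms held together by springs lies in the potential of a substrate. We label the atoms by the points of a set $\Lambda\subset\mr^d$, $d\geq 1$. A {\it configuration} is a function $u:\Lambda\to\mr$. Some pairs $(x,y)$ of distinct atoms, called {\it bonds}, carry a spring, and the formal energy of $u$ is:
$$\Ee(u)\,=\,\sum_{(x,y)}U_{xy}(u_y-u_x)\,+\,\sum_{x}V_x(u_x).$$

The layer $\Lambda\subset\mr^d$ and the substrate $\Q\subset\mr$ are {\it quasicrystals}. By this we mean uniformly discrete and relatively dense sets, whose points may carry finitely many colors, with three properties:
\begin{itemize}
\item {\it Finite local complexity:} up to translation, there are finitely many patterns of diameter less than any given number.
\item {\it Repetitivity:} each pattern occurs in every sufficiently large ball.
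\item {\it Uniform pattern distribution:} the number of occurrences of a pattern per unit volume in a large cube converges, uniformly in the position of the cube.
\end{itemize}
A {\it crystal} is a quasicrystal invariant under a lattice of translations, which we call its {\it periods}. Our assumptions on the energy are the following:
\begin{itemize}
\item {\it Locality:} the bonds $(x,y)$ issued from $x$, the functions $U_{xy}$ and the function $V_x$ depend only on the pattern of $\Lambda$ in a ball of fixed radius around $x$. In particular only finitely many functions occur.
\item {\it Connectedness:} any two atoms $x,y$ are joined by a path of at most $C|x-y|$ bonds, orientations being ignored.
\item {\it Convexity and growth:} $U_{xy}$ is $C^2$, $U_{xy}''>0$, and $U_{xy}(t)/|t|\to+\infty$ as $|t|\to\infty$.
\item {\it Short range:} $V_x$ is $C^2$, and for some $R_0$ the value $V_x(s)$ depends on $s$ only through $(\Q-s)\cap(-R_0,R_0)$.
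\end{itemize}

A configuration is {\it minimal} if its energy cannot be lowered by changing finitely many of its values. It has {\it rotation vector} $\rho\in\mr^d$ if:
$$u_x\,=\,\rho\cdot x\,+\,o(|x|)\qquad\text{as }|x|\to\infty.$$
When $\Lambda$ is a crystal, $u$ is {\it ordered} if, for each period $k$, either $u(\cdot+k)\geq u$ or $u(\cdot+k)\leq u$. For $\Lambda=\mz$ this means that $u$ is monotone.

The case of two crystals is classical. It was treated by Aubry and Le Daeron \cite{AD} and Mather \cite{Ma} for chains. After the work of Moser \cite{Mo} on the continuous problem, it was extended to lattices by Blank \cite{Bl}, Koch, de la Llave and Radin \cite{KLR}, and Candel and de la Llave \cite{CL}; see also \cite{MR}.

Gambaudo, Guiraud and Petite \cite{GGP} considered a chain of identical atoms, with nearest neighbor interactions, on a quasicrystal. They proved that non decreasing minimal configurations have a rotation number, that it varies continuously, and that it takes every non negative value. In their last section they proposed to develop such a theory in higher dimension, along the lines of \cite{KLR}. Later, Garibaldi, Petite and Thieullen constructed calibrated configurations \cite{GPT1} and weak KAM solutions \cite{GPT2}, again for chains with nearest neighbor interactions. For lattices, Trevi\~no \cite{Tr} obtained equilibria with any rotation vector, also for vector valued configurations. His potential has to be large and to have a non degenerate critical point, and equilibria obtained in this way need not be minimal. The last point is shown by Du and Su \cite{DS}, who also note that their existence results for chains have no known analogue in higher dimension.

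\bigskip
{\sl We extend the theorem of \cite{GGP} to every dimension and to all the interactions above, and we determine what remains of it when the layer is itself a quasicrystal.}
\bigskip

\noindent{\bf Examples:} The first theorem below applies to a square or honeycomb layer in a potential built on the Fibonacci chain. The second applies to the vertices and edges of a Penrose tiling, with $V_x(s)=K_x\cos 2\pi(s-\theta_x)$, where $K_x$ and $\theta_x$ depend on the type of the vertex $x$.

\medskip
Our main results are as follows.

\begin{teo}\label{A}
Let the layer be a crystal in $\mr^d$ and the substrate be a quasicrystal. Then:
\begin{itemize}
\item[(i)] every ordered minimal configuration $u$ has a rotation vector $\rho(u)$, and $u_x-u_y=\rho(u)\cdot(x-y)+o(|x-y|)$ uniformly as $|x-y|\to\infty$;
\item[(ii)] the map $u\mapsto\rho(u)$ is continuous for the product topology;
\item[(iii)] every $\rho\in\mr^d$ is the rotation vector of an ordered minimal configuration.
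\end{itemize}
\end{teo}

Let $\Omega$ be the {\it hull} of $\Lambda$, that is, the set of all layers whose patterns are translates of patterns of $\Lambda$. The local rules define the model on each of them. The hull carries a unique translation invariant probability measure $\mu$. We write $\beta(\rho)$ for the least energy per unit volume of a translation invariant state with mean slope $\rho$ (see Subsection \ref{states}).

\begin{teo}\label{B}
Let the layer be a quasicrystal in $\mr^d$ and the substrate be a crystal. Then:
\begin{itemize}
\item[(i)] the function $\beta$ is strictly convex on $\mr^d$;
\item[(ii)] for every $\rho\in\mr^d$, $\mu$-almost every layer in $\Omega$ has a minimal configuration with rotation vector $\rho$.
\end{itemize}
\end{teo}

One would like a single statement, valid for every layer and every substrate. Such a statement is false, and neither restriction in Theorem \ref{B} can be removed.

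\begin{teo}\label{C}
\mbox{}
\begin{itemize}
\item[(i)] There is a model with $d=1$ and identical quadratic springs between nearest neighbors such that, for every layer and every substrate in the two hulls, no minimal configuration has an irrational rotation number in $(1,2)$. For one such pair, there is an increasing minimal configuration with no rotation number.
\item[(ii)] There is a model with $d=2$, quadratic springs and $V_x=0$, and a layer on which no minimal configuration has a non zero rotation vector.
\end{itemize}
\end{teo}

Section \ref{prel} gathers preliminary material. Section \ref{com} contains the main step towards Theorem \ref{A}. The key idea of \cite{GGP} is that two equal pieces of the substrate carry nearly the same number of atoms, since otherwise an atom could be moved from one to the other. Their argument needs nearest neighbor interactions and dimension one. We move a whole row of atoms instead, by an operation built from maxima and minima which does not increase the energy along any lattice line. Theorem \ref{A} is deduced in Section \ref{preuveA}.

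An aperiodic layer has no translations with which to order configurations, and Theorem \ref{B} needs another method, given in Section \ref{preuveB}. We minimize among invariant measures, and fold two minimizing states into one with the mean slope. Related cut and paste arguments were used to prove strict convexity by Senn \cite{Se} in the periodic case and by Sheffield \cite{Sh} at positive temperature. Theorem \ref{C} is proved in Section \ref{preuveC}, and Section \ref{fin} records two questions that we leave open.

\section{The energy, the substrate and the hull}\label{prel}

Throughout, $r\geq1$ is a bound for the length of the bonds, and $\Delta f=f_y-f_x$ on a bond $(x,y)$. The open ball with center $z$ and radius $R$ is $B(z,R)$, and $B_R=B(0,R)$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Comparison of configurations}
Set:
$$h_x(u)\,=\,V_x(u_x)+\sum_{y}U_{xy}(u_y-u_x),\qquad f_x(u)\,=\,\frac{\partial\Ee}{\partial u_x},$$
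where the sum runs over the bonds issued from $x$. A minimal configuration is an {\it equilibrium}: $f_x(u)=0$ for all $x$. The functions $V_x,V_x',V_x''$ are bounded. By convexity of the springs:
\begin{equation}\label{sub}
h_x(u\wedge v)+h_x(u\vee v)\,\leq\,h_x(u)+h_x(v),
\end{equation}
where $\wedge$ and $\vee$ denote the minimum and the maximum.

\begin{lem}\label{harnack}
Let $w\leq u$ be bounded by $M$ at $x$ and at its neighbors, and let $f_x(u)=0$. Then, for each neighbor $y$ of $x$:
$$u_y-w_y\,\leq\,C(M)\,\big(u_x-w_x+|f_x(w)|\big).$$
In particular, two equilibria $w\leq u$ are equal or differ at every atom.
\end{lem}

\begin{proof}
Let $z=u-w\geq0$. The mean value theorem gives
$f_x(w)=-c_xz_x+\sum_y c_{xy}(z_y-z_x)$, summed over the neighbors of $x$. Here $c_x$ is bounded, and the $c_{xy}$ lie between two positive constants depending on $M$.
\end{proof}

\subsection{Periodic approximation of the substrate}\label{approx}
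An interval $I+\tau$ is a {\it copy} of $I$ if $V_x(s+\tau)=V_x(s)$ for all $s\in I$ and all $x$. Write $\Q=(s_n)_{n\in\mz}$ in increasing order, and fix $q$ with $s_{n+q}-s_n>R_0$ for all $n$. The {\it type} of $[s_n,s_{n+N}]$ is the translation class of the pattern $(s_{n-q},\dots,s_{n+N+q})$. Intervals of the same type are copies of each other.

For each large $m$, choose $i\leq-m$ and $j\geq m$ such that the patterns $(s_{i-m},\dots,s_{i+m})$ and $(s_{j-m},\dots,s_{j+m})$ are translates. Restrict $\Q$ and the $V_x$ to $[s_i,s_j]$ and extend them periodically. We obtain a crystal $\Q^m$, equal to $\Q$ on $[s_{i-m},s_{j+m}]$, and $C^2$ potentials $V_x^m$ with range $R_0$. The definition of a quasicrystal gives:
\begin{itemize}
\item[(P1)] On any bounded interval, $\Q^m=\Q$ and $V^m_x=V_x$ for large $m$. The $V_x^m$ and their derivatives are bounded independently of $m$.
\item[(P2)] For fixed $N$ and large $m$, the same types occur in $\Q^m$ and in $\Q$. Their frequencies per unit length in $\Q^m$ converge to those in $\Q$.
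\item[(P3)] For each $\ell$ there is $D$ such that every interval of length $D$ contains a copy of every interval of length $\ell$. The same $D$ works for $\Q$ and, for large $m$, for $\Q^m$.
\end{itemize}

\subsection{The hull of the layer}\label{hull}
Two layers in $\Omega$ are close if they agree on a large ball after a small translation. With this topology $\Omega$ is compact, and the action of $\mr^d$ is uniquely ergodic (see \cite{LMS}).

We extend a function $f$ on a layer to a smooth function $\bar f$ on $\mr^d$ as follows. Make it constant on Voronoi cells, then convolve with a fixed smooth probability density of small support. Then $\bar f=f_x$ on a ball of fixed radius around each atom $x$. By connectedness, $|\nabla\bar f(z)|\leq C\sum|\Delta f|$, summed over the bonds within distance $C$ of $z$. The Sobolev inequality for $\bar f$ thus gives, when $f$ has finite support:
\begin{equation}\label{sob}
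\sum_x|f_x|\,\leq\,C\,(\#\operatorname{supp}f)^{1/d}\sum_{\text{bonds}}|\Delta f|.
\end{equation}

We shall use the following form of Wiener's ergodic theorem \cite{Wi}. Let $\mr^d$ act on a probability space by measure preserving maps $T_z$, and let $F\in L^1$. Then the averages of $F\circ T_z$ over $z\in B_R$ converge, almost surely and in $L^1$, to the conditional expectation of $F$ with respect to the invariant sets. Moreover, their supremum over $R$ exceeds $\delta$ with probability at most $C\|F\|_1/\delta$.

\section{Combinatorics of minimal configurations}\label{com}

In this section and the next, $\Lambda$ is a crystal. After an affine change of coordinates, its lattice of periods is $\mz^d$, and $\mz^d\subset\Lambda$. The finitely many sets $x+\mz^d\subset\Lambda$ are called {\it classes}. We set $r_1=4r+4d$, and $u$ denotes an ordered minimal configuration.

\begin{lem}\label{direction}
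If $u$ is not $\mz^d$-periodic, there is a unique unit vector $e$ such that $u(\cdot+k)>u$ at every atom whenever $k\in\mz^d$ and $e\cdot k>0$.
\end{lem}

\begin{proof}
The set $S=\{k: u(\cdot+k)\geq u\}$ is a proper subsemigroup of $\mz^d$, and $S\cup(-S)=\mz^d$. If $k\notin S$, no positive multiple of $k$ is in $S$. On the other hand, by Carath\'eodory's theorem, each lattice point of the convex cone generated by $S$ has a positive multiple in $S$. This cone is therefore not $\mr^d$, and it lies in a half-space $\{e\cdot k\geq0\}$. If $e\cdot k>0$, then $-k\notin S$, so that $u(\cdot+k)\geq u$ and $u(\cdot+k)\neq u$. Lemma \ref{harnack} gives the strict inequality. Uniqueness is clear.
\end{proof}

We call $e$ the {\it direction} of $u$. A {\it slab} is a set $\{t\leq e\cdot x\leq t'\}$, and $u$ is bounded on each slab.

\begin{lem}\label{classes}
\mbox{}
\begin{itemize}
\item[(a)] If $u$ has oscillation at most $M$ on each class within a ball of radius $r_1$, then its oscillation on this ball is at most $C(M)$.
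\item[(b)] If $u$ is not periodic, its suprema on the different classes are all infinite, or differ by at most a constant $C_1$. The same holds for the infima.
\end{itemize}
\end{lem}

\begin{proof}
A neighbor $y$ of $x$ contributes to $f_x(u)$ a decreasing function of $u_y-u_x$, which tends to $-\infty$ at $+\infty$. Since $f_x(u)=0$, if all the neighbors of $x$ satisfy $u_y\geq u_x-M'$, then they all satisfy $u_y\leq u_x+C(M')$.

For (a), let $m$ be the minimum of $u$ on the ball. On the ball, $u\leq m+M$ on the class where $m$ is attained. Each class has an atom lying in the ball together with its neighbors. So a bound $u\leq m+M'$ on one class gives the bound $m+M'+C(M')+M$ on all the classes bonded to it. We conclude by connectedness.

For (b), note that $u_x$ tends to the supremum on its class as $e\cdot x\to+\infty$. If the least supremum $m$ is finite, we run the same induction in a half-space where $u\geq m-1$. The infima are treated likewise.
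\end{proof}

When $u$ is not periodic, we fix $k$ equal to plus or minus a vector of the standard basis, with $1/\sqrt d\leq e\cdot k\leq1$. For any configuration $f$ we write:
$$f^-\,=\,f(\cdot-k),\qquad\text{so that}\qquad h_x(f^-)=h_{x-k}(f).$$
A {\it line} is a set $x+\mz k\subset\Lambda$. Let $Z_L$ be the union of the lines whose coordinates orthogonal to $k$ lie in $[0,L)$. If $w=u$ outside a slab and $w$ is bounded on this slab, then:
\begin{equation}\label{lines}
\sum_{x\in Z_L}\big(h_x(w)-h_x(u)\big)\,\geq\,-O(L^{d-2}).
\end{equation}
To see this, compare $u$ with the configuration equal to $w$ on $Z_L$ and to $u$ elsewhere. The error comes from the atoms close both to the slab and to the boundary of $Z_L$. It depends only on $u$, the slab and the bound on $w$.

We shall also use the reflection $u_x\mapsto-u_{-x}$. It changes the model into another one of the same kind, preserves $e$, and reverses the order on the substrate.

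\begin{lem}\label{lip}
For each $M$ there is $J>0$ with the following property. If $u$ has oscillation at most $M$ on each class within one ball $B(z,r_1)$, then $u$ has oscillation at most $J$ on every ball of radius $r_1$. The constant $J$ depends on the potentials only through a bound on $|V_x|$ and $|V'_x|$.
\end{lem}

\begin{proof}
By Lemmas \ref{direction} and \ref{classes}(a), it is enough to consider a non periodic $u$ and to bound $B=u_{x_0+k}-u_{x_0}$ for an arbitrary atom $x_0$. Let $t(x)=e\cdot(x-z)$. In each class, the ball $B(z,r_1)$ contains an atom with $t<-4r$ and one with $t>4r$. So the values of $u$ on $\{|t|\leq4r\}$ lie in an interval $I_0$ of length $C(M)$.

If $B$ is large, $[u_{x_0}+C_1+1,\,u_{x_0+k}-C_1-1]$ contains a closed interval $I$ of length $B/3$ disjoint from $I_0$. By reflection, we may assume that $I$ is to the left of $I_0$. Then $u>\max I$ where $t\geq-4r$. By Lemma \ref{classes}(b), $u<\min I$ where $t$ is sufficiently negative.

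\medskip
\noindent{\bf Step 1:} For $s\in I$, we insert a row of atoms at the position $s$, and remove one near $z$. Set:
$$a=u\wedge s,\qquad b=u\vee s,\qquad p=a+b^--s,$$
and let $w=p$ on $\{t<0\}$ and $w=u$ elsewhere. Then $w=u$ outside a slab independent of $s$. For each spring $U$, let:
$$j(\xi,\eta)\,=\,U(\xi+\eta)-U(\xi)-U(\eta)+U(0)\,=\,\int_0^\xi\!\!\int_0^\eta U''(\xi'+\eta')\,d\eta'\,d\xi'.$$
We have $u=a+b-s$, and at each atom either $a=s$ or $b=b^-=s$. Hence:
$$h_x(p)-h_x(u)\,=\,h_x(b^-)-h_x(b)+\sum_y\big(j(\Delta a,\Delta b^-)-j(\Delta a,\Delta b)\big).$$
Sum this over the atoms of a line $\ell$ with $t<-r$, where $h_x(w)=h_x(p)$. The first difference telescopes to a bounded quantity. The atoms with $t\geq -r$ contribute a bounded quantity to $\sum(h_x(w)-h_x(u))$, since $w$ takes values in $I_0$ on $\{|t|\leq 2r\}$, and their terms in $j$ vanish. Finally, $j(\Delta a,\Delta b)$ and $j(\Delta a^-,\Delta b^-)$ have the same sum along $\ell$. Thus:
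\begin{equation}\label{gain}
\sum_{x\in\ell}\big(h_x(w)-h_x(u)\big)\,\leq\,C(M)-\frac12\sum_{x\in\ell}\sum_y g_{xy},
\end{equation}
where $g=j(\Delta a,\Delta b)+j(\Delta a^-,\Delta b^-)-2j(\Delta a,\Delta b^-)$.

\medskip
\noindent{\bf Step 2:} Call an atom {\it low} if $u<s$, {\it high} if $u^->s$, and {\it middle} otherwise. The first two terms of $g$ are non negative. The third vanishes unless the bond joins a low atom to a high one. In that case the four increments have the same sign, $|\Delta a|\leq|\Delta a^-|$ and $|\Delta b^-|\leq|\Delta b|$. So $g\geq0$ on all bonds.

Suppose that a bond has exactly one middle end, and that the values of $u$ and $u^-$ at its ends are at distance at least $B'$ from $s$. Then one of the first two terms of $g$ is at least:
$$j_0(B')\,=\,\min_U\,\min\big(j(B',B'),\,j(-B',-B')\big).$$
This quantity tends to $+\infty$ with $B'$, because $U'\to\pm\infty$ at $\pm\infty$.

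\medskip
\noindent{\bf Step 3:} On a line in the class of $x_0$, the atoms with $e\cdot x<e\cdot x_0$ are low and those with $e\cdot x>e\cdot x_0+2$ are high. The first atom which is not low is middle. Choose a path with a bounded number of bonds, independent of $s$, through all the atoms of the line with $|e\cdot(x-x_0)|\leq3$. This path contains a bond with exactly one middle end. For all $s\in I$ outside a set of measure $CB'$, Step 2 gives $g\geq j_0(B')$ on that bond.

Take $B'=cB$, with $c$ so small that the exceptional set is at most half of $I$. A bond belongs to a bounded number of these paths. We sum \eqref{gain} over $Z_L$, average over $s\in I$, use \eqref{lines}, and let $L\to\infty$. This gives $j_0(cB)\leq C(M)$, which bounds $B$.
\end{proof}

The next lemma plays the role of Lemmas 3.1 and 3.2 of \cite{GGP}. We set $C_0=22r$.

\begin{lem}\label{exchange}
Let $I=[\sigma_1,\sigma_2]$, with $\sigma_1<\sigma_2$, and let $I+\tau$ be a copy of $I$ disjoint from it. Let $u$ be non periodic, and let $t_1\leq t_2$ be such that:
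$$u_x\leq\sigma_1\ \text{ if }\ e\cdot x<t_1,\qquad u_x\geq\sigma_2\ \text{ if }\ e\cdot x>t_2.$$
Then there is no slab of width $t_2-t_1+C_0$ on which $u$ takes all its values in $I+\tau$.
\end{lem}

\begin{proof}
Assume that such a slab exists, starting at $e\cdot x=t'$. By reflection we may assume $\tau>0$. Then $u>\sigma_2$ on $\{e\cdot x\geq t'\}$. So $t_1\leq t'+1$, and after decreasing $t_2$ we may assume $t_2\leq t'+1$. Choose $l\in\mz k$ with $t'+1\leq t_1-10r+e\cdot l\leq t'+2$, and set:
$$v\,=\,u(\cdot+l)-\tau.$$
Then $v$ takes values in $I$ on $\{t_1-10r\leq e\cdot x\leq t_2+10r\}$. The slab $\Sigma=\{t_1-4r\leq e\cdot x\leq t_2+4r\}$ lies before $\Sigma+l$, at distance at least $2r$.

\medskip
\noindent{\bf Step 1:} We move a row of atoms from $I+\tau$ to $I$. Set:
$$m=u\wedge v,\qquad p=u^-\vee m,\qquad p'=v^-\vee(u^-\wedge v).$$
Where $t_1-9r\leq e\cdot x<t_1$, we have $u^-\leq u\leq v^-\leq v$, so that $m=p=u$ and $p'=v^-$. Where $t_2+r<e\cdot x\leq t_2+10r$, we have $v^-\leq v\leq u^-\leq u$, so that $m=p'=v$ and $p=u^-$. Define:
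$$w\,=\,\begin{cases}
p&\text{on }\Sigma,\\
u^-&\text{between }\Sigma\text{ and }\Sigma+l,\\
p'(\cdot-l)+\tau&\text{on }\Sigma+l,\\
u&\text{elsewhere.}
\end{cases}$$
Within distance $r$ of each of the four interfaces, the two adjacent formulas agree. Also $u^-\leq w\leq u$.

\medskip
\noindent{\bf Step 2:} We have $u^-\wedge m=u^-\wedge v$ and $v^-\wedge(u^-\wedge v)=m^-$. Two applications of \eqref{sub} give:
\begin{align*}
h_x(p)+h_x(u^-\wedge v)&\,\leq\,h_x(u^-)+h_x(m),\\
h_x(p')+h_x(m^-)&\,\leq\,h_x(v^-)+h_x(u^-\wedge v).
\end{align*}
For $x\in\Sigma$, the values $p'_x$ and $v^-_x$ lie in $I$. Since $I+\tau$ is a copy of $I$, we have $h_x(p')=h_{x+l}(w)$ and $h_x(v^-)=h_{x+l}(u^-)$. Adding the two inequalities, we get for $x\in\Sigma$:
$$h_x(w)+h_{x+l}(w)\,\leq\,h_x(u^-)+h_{x+l}(u^-)+h_x(m)-h_{x-k}(m).$$
Let $x_1,\dots,x_n$ be the successive atoms of a line $\ell$ in $\Sigma$, and let $x_0=x_1-k$. Then $h_{x_0}(m)=h_{x_0}(u)$ and $h_{x_n}(m)=h_{x_n}(v)=h_{x_n+l}(u)$. Summing over the atoms of $\ell$ from $x_1$ to $x_n+l$, we obtain:
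$$\sum h_x(w)\,\leq\,\sum h_{x-k}(u)+h_{x_n+l}(u)-h_{x_0}(u)\,=\,\sum h_x(u).$$
Thus $\sum_{x\in\ell}(h_x(w)-h_x(u))\leq0$ on every line.

\medskip
\noindent{\bf Step 3:} We now gain a definite amount of energy. The constants in this step may depend on $u$ and on the slabs, but not on the line. Join $x_0,\dots,x_n$ by a path with a bounded number of bonds.

By Lemma \ref{harnack} for $u^-\leq u$, the values of $u-u^-$ at $x_1,\dots,x_n$ are comparable. Their sum is $u_{x_n}-u_{x_0}\geq\sigma_2-\sigma_1$. Hence $u-w=u-u^-\geq c$ at $x_n$, whereas $u-w=0$ at $x_0$. By Lemma \ref{harnack} for $w\leq u$, some atom $x$ of the path satisfies $|f_x(w)|\geq c$. A small move of this atom lowers the energy of $w$ by a fixed amount.

Make these moves for a periodic family of lines, so sparse that the moves do not interact. The resulting configuration $w'$ satisfies $\sum_{Z_L}(h_x(w')-h_x(u))\leq-cL^{d-1}$ for large $L$. This contradicts \eqref{lines}.
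\end{proof}

We say that $u$ is {\it unbounded} if it is unbounded above and below on $\mz^d$. In that case, define:
$$\varphi(s)=\inf\{e\cdot x:\ x\in\mz^d,\ u_x>s\},\qquad T([s,s'])=\varphi(s')-\varphi(s).$$
The function $\varphi$ is finite, non decreasing, and tends to $\pm\infty$ at $\pm\infty$. For a chain, $T(I)$ is the number of atoms in $I$, up to one. The following proposition sums up this section.

\begin{prop}\label{borne}
Assume that $u$ has oscillation at most $J>0$ on all balls of radius $r_1$. There is $D$, depending only on $J$ and on the constants in (P3), such that $u$ either has oscillation at most $D$ or is unbounded. In the second case, let $I'$ be a copy of an interval $I$. Then:
\begin{itemize}
\item[(a)] if $I'=[s-2J,s'+2J]$, with $s\leq s'$, is disjoint from $I$, then $T([s,s'])\leq T(I)+C_0$;
\item[(b)] in all cases $|T(I)-T(I')|\leq K$, where $K=4T([-D,D])+6C_0$.
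\end{itemize}
\end{prop}

\begin{proof}
A periodic $u$ has oscillation at most $J$. Let $u$ be non periodic, with $M=\sup_{\mz^d}u$ finite. On a half-space, $u$ takes values in $[M-J-1,M+J]$. By Lemma \ref{exchange}, this interval has no copy inside $(\inf_{\mz^d}u+J+1,\,M-J-1)$. So (P3) bounds the oscillation of $u$. The case of a finite infimum is symmetric.

Let $u$ be unbounded. For every $x\in\Lambda$, we have $u_x\leq s+J$ if $e\cdot x<\varphi(s)$, and $u_x\geq s-J$ if $e\cdot x>\varphi(s)$. Statement (a) is then Lemma \ref{exchange}, applied to $I$ shortened by $J$ at both ends, with $t_1=\varphi(\min I)$ and $t_2=\varphi(\max I)$.

Increase $D$ so that each interval of length $6J$ has a disjoint copy in $[-D,D]$. By (a), $T([s,s+2J])\leq T([-D,D])+C_0$ for all $s$. Using (a) again, $T(I')\leq T(I)+K/2$ for disjoint copies. In general, we compare $I$ and $I'$ with a third copy disjoint from both.
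\end{proof}

\section{Proof of Theorem \ref{A}}\label{preuveA}

\subsection{Existence of a rotation vector}
A bounded configuration has rotation vector $0$. Otherwise $u$ is unbounded, by Lemma \ref{lip} and Proposition \ref{borne}. Fix $N$. For each type $S$ of the intervals $[s_n,s_{n+N}]$, let $\nu(S)$ be its frequency and let $I_S$ be an interval of this type. The sum $\nu_0=\sum_S\nu(S)$ is the density of $\Q$. Since $T([s_n,s_{n+1}])$ is bounded:
$$\sum_{n=i}^{j-1}T([s_n,s_{n+N}])\,=\,N\,T([s_i,s_j])+O(1),$$
uniformly in $i<j$. Each term on the left is within $K$ of the corresponding $T(I_S)$. Dividing by $N(s_j-s_i)$, we see that every limit point $\lambda$ of $T(I)/|I|$, as the length $|I|$ goes to infinity, satisfies:
\begin{equation}\label{star}
\Big|\lambda-\frac1N\sum_S\nu(S)\,T(I_S)\Big|\,\leq\,\frac{K\nu_0}{N}.
\end{equation}
As $N$ is arbitrary, $T(I)/|I|$ converges to a finite limit $\lambda$, uniformly in the position of $I$.

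Choose $s<s'$ with $T([s,s'])\geq C_0+1$. By Proposition \ref{borne}(a) and (P3), every sufficiently long interval satisfies $T(I)\geq1$. Thus $\lambda>0$.

For $x\in\mz^d$ we have $\varphi(u_x-1)\leq e\cdot x\leq\varphi(u_x)$, so that $e\cdot x=\varphi(u_x)+O(1)$. Hence:
$$e\cdot(x-y)\,=\,\lambda(u_x-u_y)+o(|u_x-u_y|)+O(1),$$
uniformly for $x,y\in\mz^d$, and then for $x,y\in\Lambda$ by Lemma \ref{lip}. This proves Part (i), with $\rho(u)=e/\lambda$.

\subsection{Continuity of the rotation vector}
We prove a little more than Part (ii), by letting the substrate vary.

\begin{prop}\label{cont}
Let $u^m$ be ordered minimal configurations, either all for $\Q$, or each for the corresponding $\Q^m$. If $u^m\to u$ pointwise, then $u$ is an ordered minimal configuration for $\Q$, and $\rho(u^m)\to\rho(u)$.
\end{prop}

\begin{proof}
The first claim follows from (P1). By Lemma \ref{lip}, the same $J$ works for $u$ and all the $u^m$. By (P3), the same $D$ works in Proposition \ref{borne} for large $m$. We add an index $m$ to the objects attached to $u^m$.

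Assume first that $u$ is unbounded. For large $m$ the oscillation of $u^m$ exceeds $D$, so $u^m$ is unbounded. If $x\in\mz^d$ and $e\cdot x>0$, then $u^m_x>u^m_0$ for large $m$, and so $e_m\cdot x\geq0$. It follows that $e_m\to e$. Given $s$, choose $x,y\in\mz^d$ with $|x-y|\leq2$ and $u_x<s<u_y$. Then $\varphi(s)\in[e\cdot x,e\cdot y]$ and, for large $m$, $\varphi_m(s)\in[e_m\cdot x,e_m\cdot y]$. Thus, for each interval $I$:
$$\limsup_{m\to\infty}|T_m(I)-T(I)|\,\leq\,4.$$
In particular the constants $K_m$ are bounded. By \eqref{star} and (P2), $\limsup|\lambda_m-\lambda|\leq C/N$ for all $N$. So $\rho(u^m)\to\rho(u)$.

Assume now that $u$ takes its values in a bounded interval $(s,s')$. The bounded $u^m$ have rotation vector $0$, so we may discard them. The others take values in $(s,s')$ on larger and larger balls, so that $T_m([s,s'])\to\infty$. By Proposition \ref{borne}(a) and (P3), $\lambda_m\geq c\,(T_m([s,s'])-C_0)$. Hence $\rho(u^m)\to0$.
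\end{proof}

\subsection{Construction of minimal configurations}
Let $\rho\in\mr^d$, and let $P_m$ be the period used to construct $\Q^m$. Choose non zero vectors $\rho_m\to\rho$ and integers $q_m\geq1$ with $q_m\rho_m\in P_m\mz^d$.

We recall the classical construction of periodic minimizers (see \cite{Mo,Bl,KLR}). For $n\geq1$, let $X_n$ be the set of configurations with $u_{x+nq_ml}=u_x+nq_m\rho_m\cdot l$ for all $l\in\mz^d$. The energy per unit volume for $\Q^m$ attains its minimum on $X_n$, and the minimizers are equilibria. By \eqref{sub} and Lemma \ref{harnack}, any two minimizers are comparable. In particular they are ordered. The order preserving map $u\mapsto u(\cdot+q_ml)-q_m\rho_m\cdot l$ permutes them, and its $n$-th power is the identity, so it fixes each of them. Thus they lie in $X_1$. Consequently a minimizer $u^m$ on $X_1$ is a minimizer on every $X_n$, and so it is a minimal configuration.

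For $l\in\mz^d$, the function $u^m_{x+l}-u^m_x$ has constant sign, and its mean on each class is $\rho_m\cdot l$. Averaging over $z\in\mz^d$, we find a ball $B(z,r_1)$ within which $u^m$ has oscillation at most $C|\rho_m|$ on each class. By Lemma \ref{lip}, the $u^m$ have oscillation at most $J$ on all balls of radius $r_1$, with $J$ independent of $m$. Since $\rho_m\neq0$, after a lattice translation we have $|u^m_0|\leq J$. A subsequence then converges pointwise. By Proposition \ref{cont}, its limit is an ordered minimal configuration with rotation vector $\rho$. This proves Part (iii).

\section{Proof of Theorem \ref{B}}\label{preuveB}

We normalize the period of the substrate to $1$, and add constants so that $U_{xy}\geq0$ and $V_x\geq0$.

\subsection{Invariant states}\label{states}
Let $X$ be the space of pairs $(\Lambda,u)$, where $\Lambda\in\Omega$ and $u:\Lambda\to\mr$ is defined up to the addition of an integer constant. It is a Polish space for local convergence, and $\mr^d$ acts on it by translations $T_z$. A {\it state} is an invariant probability measure $P$ on $X$ with finite energy:
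$$E(P)\,=\,\int\sum_{x\in(0,1)^d}h_x(u)\,dP.$$
It projects to $\mu$. Its {\it slope} is $\rho(P)=\int\nabla\bar u(0)\,dP$. By the ergodic theorem, two states have the same slope if they admit an invariant coupling in which the two configurations differ by a bounded function.

The energy is lower semicontinuous, and the states with $E\leq C$ form a tight family. On this family the increments near the origin are uniformly integrable, because the springs are superlinear. So the family is compact, and $P\mapsto\int F\,dP$ is continuous on it whenever $F$ is continuous and $|F|\leq C(1+\sum|\Delta u|)$, summed over the bonds in a fixed ball. This applies in particular to the slope.

Given $\rho$, we write:
$$w_x\,=\,u_x-\rho\cdot x.$$
For $0<L\leq\infty$, let $\Pp_L(\rho)$ be the set of states with slope $\rho$ for which $\osc w\leq L$ almost surely. This set contains the law of $\rho\cdot x+t$, with $t$ uniform in $[0,1)$, and $E$ attains its minimum on it. We define:
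$$\beta(\rho)\,=\,\min\{E(P):\ P\in\Pp_\infty(\rho)\}.$$
The function $\beta$ is finite and convex. We say that $u$ is {\it weakly minimal} if its energy cannot be lowered by a finite modification which keeps $w$ within $[\inf w,\sup w]$.

\begin{lem}\label{local}
Let $P$ minimize $E$ on $\Pp_L(\rho)$. Then, almost surely, $u$ is minimal if $L=\infty$, and weakly minimal if $L<\infty$.
\end{lem}

\begin{proof}
It is enough to consider the countably many modifications which add a rational vector to the values in a ball $B_n$, the atoms being listed in lexicographic order. If the lemma fails, one of them is admissible and lowers the energy by some $\delta>0$ on an event $A$ with $P(A)>0$. Take a sparse cubic grid, translated by an independent uniform vector. Perform the modification around each grid point $z$ such that $T_z(\Lambda,u)\in A$. This gives a state in $\Pp_L(\rho)$ with smaller energy.
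\end{proof}

\subsection{Strict convexity}
For $\zeta\in\mr^d$, call a state {\it $\zeta$-optimal} if it minimizes $E(P)-\zeta\cdot\rho(P)$. Such a state minimizes $E$ among the states with the same slope.

\begin{prop}\label{fold}
All $\zeta$-optimal states have the same slope.
\end{prop}

\begin{proof}
Let $P_1,P_2$ be $\zeta$-optimal. Draw $\Lambda$ with law $\mu$, then $u$ and $v$ independently, with the conditional laws given by $P_1$ and $P_2$. Set:
$$D=v-u,\qquad\theta=\dist(D,2\mz),\qquad u^{(1)}=\frac{u+v-\theta}2,\qquad u^{(2)}=\frac{u+v+\theta}2.$$
Adding $1$ to $u$ or to $v$ changes $(u^{(1)},u^{(2)})$ into $(u^{(2)},u^{(1)}+1)$. So the unordered pair is well defined up to integer constants. Choosing one of its members with a fair coin, we obtain an invariant measure $P$ on $X$.

At each atom, $\{u^{(1)}_x,u^{(2)}_x\}=\{u_x+n,v_x-n\}$ for some integer $n$, so the total substrate energy is unchanged. On each bond, the two increments keep the same sum, and the absolute value of their difference changes from $|\Delta D|$ to $|\Delta\theta|\leq|\Delta D|$. By convexity:
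$$E(P)\leq\frac{E(P_1)+E(P_2)}2,\qquad\text{while}\qquad\rho(P)=\frac{\rho(P_1)+\rho(P_2)}2.$$
Hence $P$ is $\zeta$-optimal and equality holds. By strict convexity of the springs, almost surely $|\Delta\theta|=|\Delta D|$ on every bond.

By Lemma \ref{local}, the configurations $u^{(1)}\leq u^{(2)}\leq u^{(1)}+1$ are almost surely minimal. By Lemma \ref{harnack}, either $\theta\equiv0$, or $\theta\equiv1$, or $0<\theta<1$ everywhere. In the first two cases $D$ is constant. In the third, $D$ takes no integer value. It cannot jump over an integer along a bond, since this would give $|\Delta\theta|<|\Delta D|$. So $D$ is bounded in all cases, and $\rho(P_1)=\rho(P_2)$.
\end{proof}

If $\beta$ were affine on a segment, and $\zeta$ were a subgradient at its midpoint, there would be $\zeta$-optimal states with either endpoint as slope. This proves Part (i).

\subsection{Construction of minimal configurations}
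Fix $\rho$ and a subgradient $\zeta$ of $\beta$ at $\rho$. Any minimizer $P$ on $\Pp_\infty(\rho)$ is $\zeta$-optimal, and so are almost all its ergodic components. By Proposition \ref{fold}, they have slope $\rho$. This gives the rotation vector in an averaged sense, and it remains to obtain it pointwise.

Let $w^\ell(z)$ be the mean of $\bar w$ on $B(z,\ell)$. Define on $X$:
$$G_\ell=|\nabla w^\ell(0)|,\qquad H_\ell=|\bar w(0)-w^\ell(0)|,\qquad F_R=\frac1{R\,|B_R|}\int_{B_R}|\bar w-w^R(0)|.$$
By the ergodic theorem, every minimizer $P$ on $\Pp_\infty(\rho)$ satisfies:
\begin{equation}\label{G}
\lim_{\ell\to\infty}\int G_\ell\,dP\,=\,0.
\end{equation}
By the Poincar\'e inequality for $w^\ell$, $F_R$ is at most $C$ times the mean of $(G_\ell+H_\ell/R)\circ T_z$ over $z\in B_R$. For any state, $\int H_\ell\,dP\leq\ell\int|\nabla\bar w(0)|\,dP$. So for states with bounded energy:
\begin{equation}\label{max}
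\int F_R\,dP+\delta\,P\Big(\sup_{R'\geq R}F_{R'}>\delta\Big)\,\leq\,C\Big(\int G_\ell\,dP+\frac{\ell}{R}\Big),
\end{equation}
where the second term is bounded by the maximal inequality.

\begin{lem}\label{clamp}
The minimum of $E$ on $\Pp_L(\rho)$ tends to $\beta(\rho)$ as $L\to\infty$.
\end{lem}

\begin{proof}
Draw $(\Lambda,u)$ from a minimizer $P$ on $\Pp_\infty(\rho)$. By \eqref{G} and \eqref{max}, $\int F_R\,dP\to0$ as $R\to\infty$. Take independently a uniformly translated tiling by cubes of side $L$, and $\xi_x=\rho\cdot x+t$ with $t$ uniform in $[0,1)$. For a cube $A$, let $n_A$ be the integer part of the mean of $\overline{u-\xi}$ on the concentric ball of radius $dL$. For $x\in A$, let $u'_x$ be the median of:
$$\xi_x-\dist(x,\partial A),\qquad u_x-n_A,\qquad\xi_x+\dist(x,\partial A).$$

On a bond joining two cubes, $\Delta u'$ is bounded. On a bond inside a cube, it lies between the least and the greatest of the increments of these three functions. By convexity, $h_x(u')\leq h_x(u)+C$ at every atom. Moreover $h_x(u')=h_x(u)$ if $x$ and its neighbors lie in $A$ and satisfy $u'=u-n_A$.

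The atoms within $\varepsilon L$ of the boundary of their cube have density at most $C\varepsilon$. By Markov's inequality, the other atoms with $u'\neq u-n_A$ have expected density at most $C\varepsilon^{-1}(\int F_{dL}\,dP+1/L)$. So the law of $u'$, which lies in $\Pp_L(\rho)$, has energy at most $\beta(\rho)+o(1)$.
\end{proof}

The next lemma uses a truncation argument in the style of De Giorgi and Stampacchia.

\begin{lem}\label{spike}
For each $\varepsilon\in(0,1)$ there is $\delta>0$ such that the following holds for all large $R_1$. If $u$ is weakly minimal, $w$ is bounded, and $F_R\leq\delta$ for all $R\geq R_1$, then $\osc_{B_R}w\leq\varepsilon R$ for all $R\geq R_1$.
\end{lem}

\begin{proof}
The conclusion holds for very large $R$, since $w$ is bounded. So it is enough to deduce it for $R\geq R_1$ from the same bound for $2R$.

Let $m=w^{2R}(0)$, which lies in $[\inf w,\sup w]$. At most $C\delta R^d/\varepsilon$ atoms of $B_{3R/2}$ satisfy $|w_x-m|>\varepsilon R/4$. For small $\delta$ some atom of this ball does not, so $|w-m|\leq3R$ on $B_{2R}$. For $t\geq0$, set:
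$$\psi_x=m+\frac{\varepsilon R}4+12\,(|x|-R)_+,\qquad g^t=(w-\psi-t)_+\ \text{ on }B_{2R},$$
and $g^t=0$ elsewhere. The support $A_t$ of $g^t$ lies in $B_{5R/4}$, and $\#A_0\leq C\delta R^d/\varepsilon$.

The configuration $u-g^t$ is an admissible competitor. The increments of $\rho\cdot x+\psi$ are bounded by a constant. Hence, on a bond with $\Delta g^t>0$, we have $\Delta(u-g^t)\geq-C$. Since $U'\to+\infty$ at $+\infty$, it follows that:
$$U(\Delta u)-U(\Delta u-\Delta g^t)\,\geq\,|\Delta g^t|-C.$$
The same holds if $\Delta g^t<0$. As the $V_x$ are bounded, weak minimality gives $\sum|\Delta g^t|\leq C\,\#A_t$.

Let $S(t)=\sum_xg^t_x$. By \eqref{sob}, $S(t)\leq C(\#A_t)^{1+1/d}$, and $S'(t)=-\#A_t$ for almost all $t$. So $S^{1/(d+1)}$ decreases at a rate at least $c$ until it vanishes. Therefore:
$$\max g^0\,\leq\,C\,S(0)^{1/(d+1)}\,\leq\,C(\#A_0)^{1/d}\,\leq\,C(\delta/\varepsilon)^{1/d}R.$$
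For small $\delta$, this gives $w\leq m+\varepsilon R/2$ on $B_R$. The lower bound is symmetric.
\end{proof}

Let $P_L$ minimize $E$ on $\Pp_L(\rho)$. By Lemma \ref{clamp}, along a sequence $L\to\infty$ these states converge to a minimizer $P$ on $\Pp_\infty(\rho)$. Consider the open event:
$$O\,=\,\{\osc_{B_R}w>\varepsilon R\ \text{ for some }R\geq R_1\}.$$
By Lemmas \ref{local} and \ref{spike}, and by \eqref{max} applied to $P_L$:
$$P(O)\,\leq\,\liminf P_L(O)\,\leq\,\frac C\delta\Big(\int G_\ell\,dP+\frac\ell{R_1}\Big).$$
Let $R_1\to\infty$, then $\ell\to\infty$, and use \eqref{G}. As $\varepsilon$ is arbitrary, $w_x=o(|x|)$ almost surely. Moreover $u$ is almost surely minimal, by Lemma \ref{local}. Since $P$ projects to $\mu$, Part (ii) follows.

\section{Proof of Theorem \ref{C}}\label{preuveC}

In both examples the quasicrystals are colorings of a lattice. The colors could be coded by small displacements of the points.

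\subsection{An aperiodic layer on an aperiodic substrate}
We build, at all scales, minimal segments which have slope $1$ and then slope $2$. The idea of such highways comes from first passage percolation \cite{HM}.

\medskip
\noindent{\bf Step 1:} Consider the substitution:
$$\sigma:\quad0\to12,\qquad1\to20,\qquad2\to00.$$
We have $\sigma^3(0)=00121212$, and:
\begin{align*}
\sigma^4(0)&=1212\,2000\,2000\,2000,\\
\sigma^4(1)&=2000\,2000\,0012\,1212,\\
\sigma^4(2)&=0012\,1212\,0012\,1212.
\end{align*}
So $\sigma$ is primitive, and its subshift $(Y,S)$ is minimal and uniquely ergodic (see \cite{Qu}). The layer and the substrate are copies of $\mz$, colored by $a\in Y$ and $b\in Y$ respectively.

Each element of $Y$ is a shift of an element of $\sigma^n(Y)$, for every $n$. The three words above have tenth letter $0$. Hence, with $N=2^{6i}$, each of the words $\sigma^{6i}(00)$ and $\sigma^{6i}(01)$ occurs in every element of $Y$ along an arithmetic progression of difference $128N$.

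The word $\sigma^6(0)$ begins and ends with $0$, and $\sigma^6(1)$ begins with $1$. So we may define two points of $Y$ by:
$$a^*=\lim_i\sigma^{6i}(0.0),\qquad b^*=\lim_i\sigma^{6i}(0.1),$$
where the dot precedes the index $0$. Then $b^*$ agrees with $a^*$ at negative indices, but not at $0$. It agrees with $\sigma a^*$ at non negative indices, but not at $-1$. In particular $Y$ is not a periodic orbit, so none of its points is periodic on a half-line. It follows that $b^*$ is a shift neither of $a^*$ nor of $\sigma a^*$.

Also, $\sigma a$ is never a shift of $a$. Indeed, $\sigma a=S^ja$ would make $S^{-j}a$ a fixed point of $\sigma$, whereas no letter is the first letter of its image.

\medskip
\noindent{\bf Step 2:} Let $z_n=n$ for $n\leq0$ and $z_n=2n$ for $n\geq0$. The set:
$$Z\,=\,\{(a,a):a\in Y\}\cup\{(a,\sigma a):a\in Y\}\cup\{(S^na^*,S^{z_n}b^*):n\in\mz\}$$
is compact, since the third part accumulates only on the first two. It never contains both $(a,b)$ and $(a,Sb)$. Indeed, by Step 1 these pairs would belong to the same part, and in each part $a$ determines $b$. By compactness, some clopen neighborhood $Z'$ of $Z$ has the same property.

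Given $a,b\in Y$, let:
$$W\,=\,\{(n,m)\in\mz^2:\ (S^na,S^mb)\in Z'\}.$$
An {\it edge} is a pair of points $(n,m)$, $(n+1,m+s)$ of $W$ with $s\in\{1,2\}$. As $W$ never contains both $(n,m)$ and $(n,m+1)$, each point is the origin of at most one edge and the end of at most one.

Let $U(t)=(t-1)(t-2)/2$. Fix a smooth function $\theta$ with $\theta(0)=0$, $\theta(\xi)\geq\xi/2$ for $|\xi|\leq1/8$, and $\theta(\xi)=1$ for $|\xi|\geq1/8$. For each edge as above, let $\epsilon=2s-3$, and set for $|\xi|,|\eta|\leq1/8$:
$$A_n(m+\xi)=\theta(\epsilon\xi),\qquad B_{n+1}(m+s+\eta)=\theta(-\epsilon\eta).$$
Elsewhere let $A_n$ and $B_n$ be equal to $1$. The potentials $V_n=A_n+B_n$ depend locally on $a$ and $b$, because $Z'$ is clopen. We claim that for all $x,y\in\mr$:
\begin{equation}\label{cal}
A_n(x)+U(y-x)+B_{n+1}(y)\,\geq\,0.
\end{equation}
If $A_n(x)=1$ or $B_{n+1}(y)=1$, the sum is at least $1-1/8-1/16$. Otherwise $x=m+\xi$ and $y=m'+\eta$, with $(n,m),(n+1,m')\in W$ and $|\xi|,|\eta|\leq1/8$. If $m'-m\notin\{1,2\}$, then $U(y-x)\geq21/32$, which is enough. If not, these two points form an edge and $U(y-x)\geq\epsilon(\eta-\xi)/2$, which gives \eqref{cal} again.

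Equality holds in \eqref{cal} on edges. So every path of edges is a minimal segment. For $(a,b)=(a^*,b^*)$, the sequence $(z_n)$ is therefore an increasing minimal configuration with no rotation number.

\medskip
\noindent{\bf Step 3:} Let $a,b$ be arbitrary. Assume that $u$ is minimal, with irrational rotation number $\rho\in(1,2)$, and let $\delta=\min(\rho-1,2-\rho)/10$. By Step 1 and Kronecker's theorem, for each $N=2^{6i}$ there is an occurrence of $\sigma^{6i}(0.0)$ in $a$ with the dot at some $n_0$, and one of $\sigma^{6i}(0.1)$ in $b$ with the dot at some $m_0$, such that:
$$|n_0|\leq CN,\qquad\delta N\,\leq\,\rho n_0-m_0\,\leq\,2\delta N.$$
Here $C$ does not depend on $i$. For large $N$, the segment $v_{n_0+n}=m_0+z_n$, $|n|\leq N/4$, is a path of edges. We have $u-v\geq\delta N-o(N)$ at $n_0$, and $u-v\leq-\delta N/2+o(N)$ at and next to both ends.

By \eqref{sub}, $u\wedge v$ is then a minimal segment. It coincides with $u$ next to the ends but not at $n_0$, which contradicts Lemma \ref{harnack}. This proves Part (i).

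\subsection{An exceptional layer in the plane}
Color $\mz^2$ by $\omega:\mz^2\to\{1,2\}$. For nearest neighbors, let $U_{xy}(t)=\kappa_{xy}t^2/2$ with $\kappa_{xy}=(\omega_x+\omega_y)/2$. Minimal configurations are harmonic for the conductances $\kappa$. We take for $\omega$ an iterated laminate, a classical construction in homogenization. Let $e_1,e_2$ be the standard basis.

\medskip
\noindent{\bf Step 1:} We first recall some facts on a periodic $\omega$. For each $p\in\mr^2$ there is a harmonic function $p\cdot x+\chi_x$, with $\chi$ periodic and unique up to a constant. Its mean current is $Ap$, where $A$ is the effective conductivity. By Dirichlet's principle, $p\cdot Ap$ is the least mean of $\kappa(\Delta u)^2$ per site among functions of this form. By Thomson's principle, $p\cdot A^{-1}p$ is the least mean of $j^2/\kappa$ per site among periodic divergence free flows $j$ with mean $p$. If $\omega$ is even in each coordinate, $A$ is diagonal, with entries in $[1,2]$.

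Every harmonic function with $u_x=O(1+|x|)$ is of the form $p\cdot x+\chi_x$. Indeed, differences along periods are harmonic. By Caccioppoli's inequality, each of them divides by $R^2$ the bound $\sum_{B_R}u^2=O(R^4)$. So third differences vanish, and by linear growth $u$ is affine on each class. The linear parts agree, because $\sum_{B_R}(\Delta u)^2=O(R^2)$.

\medskip
\noindent{\bf Step 2:} We define square blocks $B_n^\pm$ of odd side $L_n$. The blocks $B_0^+$ and $B_0^-$ are single sites with colors $2$ and $1$. Let $\eta_n=1/(10n+15)$, let $q_n$ be a large odd multiple of $10n+15$, and let $L_{n+1}=q_nL_n$.
\begin{itemize}
\item $B^+_{n+1}$ is a $q_n\times q_n$ array of blocks $B_n^+$, except for the $\eta_nq_n$ central columns, which are made of blocks $B_n^-$.
\item $B^-_{n+1}$ is a $q_n\times q_n$ array of blocks $B_n^-$, except for the $\eta_nq_n$ central rows, which are made of blocks $B_n^+$.
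\end{itemize}
Let $\omega_n^\pm$ be the periodic extension of $B_n^\pm$, centered at $0$. Set $\omega_n=\omega_n^+$ for even $n$ and $\omega_n=\omega_n^-$ for odd $n$. The limit $\omega$ of the $\omega_n$ agrees with $\omega_n$ on the central square of side $\eta_nq_nL_n$.

The coloring $\omega$ is tiled by the blocks of each level, and it is repetitive. The proportions of $B_n^+$ in $B_m^+$ and in $B_m^-$ differ by $\prod_{n\leq i<m}(1-2\eta_i)$, which tends to $0$ as $m\to\infty$. So patterns have uniform frequencies, and $\omega$ is a quasicrystal.

\medskip
\noindent{\bf Step 3:} We choose the $q_n$ inductively. Fix $i\in\{1,2\}$. Let $a_n^\pm$ be the $i$-th diagonal entry of the effective conductivity of $\omega_n^\pm$, and let $g_n=a_n^+-a_n^-$. As $q_n\to\infty$:
$$a^-_{n+1}\leq(1-\eta_n)a_n^-+\eta_na_n^++o(1),\qquad\frac1{a^+_{n+1}}\leq\frac{1-\eta_n}{a_n^+}+\frac{\eta_n}{a_n^-}+o(1).$$
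For the first bound, use in each stripe the function $x_i+\chi_x$ of its own medium. The interfaces contribute $O(1/q_n)$. For the second, use in each stripe the optimal flow with mean $e_i$. Both flows carry the same flux across an interface. So the divergence has zero sum over a period of each interface, and it is removed by a bounded correction supported near it.

Thus, if $g_n>0$ and $q_n$ is large, then $a^-_{n+1}\leq a_n^-+2\eta_ng_n$ and $a^+_{n+1}\geq a_n^+-3\eta_ng_n$. We require this for both values of $i$. By induction $g_n\geq1/(n+1)$, and:
\begin{equation}\label{gap}
a^+_{n+1}-a_n^-\,\geq\,\frac1{2n+2},\qquad a_n^+-a^-_{n+1}\,\geq\,\frac1{2n+2}.
\end{equation}

Let $\Hh_n$ be the space of $\omega_n$-harmonic functions with linear growth. By compactness, we may also take $q_n$ so large that the following holds. Every function with $|u_x|\leq1+|x|$, which is $\omega_n$-harmonic inside the central square of side $\eta_nq_nL_n$, is within $2^{-n}$ of an element of $\Hh_n$ on $[-2L_n,2L_n]^2$.

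\medskip
\noindent{\bf Step 4:} Let $u$ be $\omega$-harmonic with rotation vector $\rho$, and assume $\rho_i\neq0$. Set:
$$p_n=\frac{u_{L_ne_i}-u_0}{L_n},\qquad j_n=\frac1{L_n}\sum_{x_i=0,\ |x|<L_n/2}\kappa_{x,x+e_i}(u_{x+e_i}-u_x).$$
Then $p_n\to\rho_i$. On $\Hh_n$ these two linear forms satisfy $j_n=a_np_n$, where $a_n$ is the entry corresponding to $\omega_n$. The medium $\omega_{n+1}$ has period $L_n$ along its stripes. So on $\Hh_{n+1}$ we have $p_n=p_{n+1}$ if the stripes are parallel to $e_i$, and $j_n=j_{n+1}$ if they are orthogonal to $e_i$. For $u$, all these identities hold up to $O(2^{-n})$.

Since $p_n$ has a non zero limit, the series $\sum\log(a_{n+1}/a_n)$ converges, where $n$ runs over the odd integers if $i=1$ and over the even integers if $i=2$. By \eqref{gap}, its terms have constant sign and absolute value at least $c/(n+1)$. This contradiction proves Part (ii).

\section{Final remarks}\label{fin}

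\subsection{The ordering hypothesis}
In \cite{GGP}, configurations are non decreasing by definition. Some hypothesis of this kind is needed in Theorem \ref{A}(i). On $\mz^2$, with identical quadratic springs and $V=0$, the configuration $u_x=x_1x_2$ is minimal and has no rotation vector. We do not know whether bounded increments would be enough.

\subsection{Penrose tilings}
The set of measure zero in Theorem \ref{B} may depend on $\rho$. The example of Theorem \ref{C}(ii) relies on a very slow convergence of the frequencies of patterns. We do not know whether exceptional layers exist in the hull of a linearly repetitive quasicrystal, such as the Penrose tiling.

\end{document}
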